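\documentclass[prd,amsfonts,amssymb,amsmath,onecolumn]{revtex4-2}
\usepackage{hyperref}

\begin{document}

\title{Beyond the quarter-power law for particle collisions around a magnetized Schwarzschild-like black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study charged particles around the regular black hole with $f=1-2Me^{-a/r}/r$ in an asymptotically uniform test magnetic field. Neither the metric nor the Maxwell field is truncated, and the whole range $0\le a\le 2M/e$ is covered. We prove that for every magnetic parameter $b>0$ each sense of rotation has exactly one innermost stable circular orbit (ISCO). Contrary to a recent claim, the charged ISCO is not always inside the neutral one, and we give the exact threshold. For the collision of a neutral particle falling from infinity with a charged particle at the ISCO, we obtain the squared center-of-mass energy at large $b$, with a remainder that is bounded uniformly in $a$. The energy crosses over from Frolov's $b^{1/4}$ law to the faster law $b^{(1+\sqrt{17})/16}$ as the black hole becomes extremal. At leading order, no other value of $a$ and no other bound stable circular equatorial orbit does better. For a general extremal horizon the exponent is fixed by the ratio of tangential pressure to energy density, and it exceeds $1/4$ exactly when this ratio exceeds $1/3$. The exact epicyclic frequencies are also derived.
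\end{abstract}

\maketitle

\section{Introduction}

The magnetic field around a black hole is supplied by the surrounding plasma. It is usually far too weak to deform the geometry, but it can dominate the motion of electrons and ions. The standard model is Wald's uniform test field~\cite{Wald}, which solves the Maxwell equations in vacuum spacetimes. Circular orbits in this field were studied in Refs.~\cite{GP,AO,FS}. Around a Schwarzschild black hole the field moves the innermost stable circular orbit (ISCO) inward for both senses of rotation. When the Lorentz force points outward, the ISCO tends to the horizon as $b=qBM/m$ grows.

Orbits near a horizon allow very energetic collisions, as Ba\~nados, Silk and West showed for the extremal Kerr black hole~\cite{BSW}. Frolov~\cite{Frolov} found a magnetic version of the effect. If a neutral particle of energy $\mathfrak E$ hits a particle of mass $m$ at the ISCO of a magnetized Schwarzschild black hole, the center-of-mass energy is
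\begin{equation}\label{frolov}
\mathcal M\simeq 2\cdot3^{-1/8}\sqrt{m\mathfrak E}\;b^{1/4}.
\end{equation}
Rotation was included in Ref.~\cite{IHK}. Zaslavskii~\cite{Zas} treated black holes surrounded by matter, taking the Taylor coefficients of the vector potential at the horizon as given data. For static black holes his formulas yield $\mathcal M\propto b^{1/4}$ in the nonextremal case and $\mathcal M\propto b^{1/2}$ in the extremal case. Circular orbits and collisions under a general external force were considered in Ref.~\cite{OZ}.

The potential near an extremal horizon is, however, strongly constrained by the Maxwell equations. Such horizons expel magnetic flux~\cite{KLK,BD,Penna}. Moreover, static fields near them generally scale with noninteger powers, so that Taylor expansions fail, as emphasized by Horowitz, Kolanowski and Santos~\cite{HKS}. Test fields and charged orbits in particular nonvacuum backgrounds have been worked out for the Hayward spacetime~\cite{YL} and for the Bocharova--Bronnikov--Melnikov--Bekenstein (BBMB) black hole~\cite{BBMB}.

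Mannobova \emph{et al.}~\cite{source} recently considered the Schwarzschild-like regular black hole with a Minkowski core~\cite{Culetu,SV}. They concluded that charged ISCOs lie inside the neutral one and that the collision energy is unbounded in a strong field. Their vector potential is truncated at first order in the metric parameter $a$, and their collision analysis replaces the metric function by $1-r_h/r$. That replacement removes the extremal limit.

The aim of this work is to solve the problem for the true metric and the true field. Our main result, Eq.~(\ref{main}), gives the collision energy uniformly in $a$. It reduces to Eq.~(\ref{frolov}) at $a=0$, and its maximum over $a$ is
\begin{equation}
\mathcal M_{\max}\simeq C\sqrt{m\mathfrak E}\;b^{(1+\sqrt{17})/16},\qquad 1.53<C<1.68 .
\end{equation}
The exponent, $0.320\ldots$, differs from both of those that follow from Ref.~\cite{Zas}. The paper is arranged as follows:
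\begin{itemize}
\item Section~\ref{geo}: We collect the properties of the metric and of the neutral ISCO that are needed later.
\item Section~\ref{dyn}: We bound the exact magnetic field and classify the stable circular orbits for all $a$ and $b$.
\item Section~\ref{col}: We derive the collision law, maximize it, and extend it to other extremal black holes.
\item Section~\ref{osc}: We obtain the fundamental frequencies and prove vertical stability.
\item Section~\ref{con}: We summarize the results and their limitations.
\end{itemize}

The signature is $(-,+,+,+)$ and $G=c=1$. We write $D=r\,d/dr$. As in Ref.~\cite{source}, the external field is a source-free Maxwell test field with no direct coupling to the matter that supports the geometry. All circular orbits are equatorial.

\section{Geodesic motion}\label{geo}

The spacetime is
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\mu,\qquad \mu=\frac{2M}{r}e^{-a/r}.
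\end{equation}
For $0\le a\le2M/e$ it has an outer horizon at $r_h\ge a$, with surface gravity $\kappa$. We introduce
\begin{equation}
\epsilon=1-\frac{a}{r_h}=2\kappa r_h,\qquad x=\frac r{r_h}-1,\qquad u=\frac ar,\qquad p=\frac{u}{1-u}.
\end{equation}
Then $r_h=2Me^{\epsilon-1}$. The Schwarzschild black hole has $\epsilon=1$ and the extremal one has $\epsilon=0$. Outside the horizon $0\le u<1$.

\subsection{Orbital velocity}

A central role is played by
\begin{equation}\label{kdef}
k=\frac{Df}{2f}=\frac{\mu(1-u)}{2(1-\mu)}.
\end{equation}
Where $k<1$, this is the squared velocity of a circular geodesic measured by a static observer. The condition $a\le 2M/e$ gives $\mu\ge ue^{1-u}$. Since $e^{u-1}-u\le(1-u)^2/2$, it follows that
\begin{equation}\label{kp}
k\ge p\ge u .
\end{equation}
Using $Du=-u$, $Dp=-p(1+p)$ and $D\mu=-\mu(1-u)$, we find
\begin{equation}\label{Dk}
-\frac{Dk}{k}=1-u-p+2k,\qquad 1\le1-u+k\le-\frac{Dk}{k}\le1+2k .
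\end{equation}
Thus $k$ decreases strictly, from infinity at the horizon to zero at large $r$.

\subsection{The circular orbits}

A circular geodesic is stable when
\begin{equation}\label{S0}
\Sigma_0=\frac{Dk}{k}+2-2k=1+u+p-4k
\end{equation}
is positive; this is the neutral case of Eq.~(\ref{Sigma}) below. Equation~(\ref{kp}) gives $u=p(1-u)\le k(1-u)$ and $p(1+p)\le k+k^2$. Together with Eq.~(\ref{Dk}), this yields
\begin{equation}\label{DS0}
\Sigma_0\le1-2k,\qquad D\Sigma_0=-4Dk-u-p(1+p)\ge3k(1-u+k)-k\ge2k .
\end{equation}
Since $\Sigma_0\to1$ at infinity, it has exactly one zero $r_0$, the neutral ISCO. For $r\ge r_0$ we have $k\le1/2$.

\section{Charged particle dynamics}\label{dyn}

We shall repeatedly use the following \emph{sign rule}. Suppose that $Y\to0$ at the left end of an interval and that $Y'+\alpha Y=h$ with $\alpha\ge0$. Then $|Y|\le\int|h|$, and if $h$ has a fixed sign, $Y$ has the same sign. This follows by variation of constants, because the factor $\exp(-\int\alpha)$ lies between $0$ and $1$.

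\subsection{Magnetic field configuration}

For $A_\phi=\frac12B\psi(r)\sin^2\theta$ the Maxwell equations reduce to~\cite{source}
\begin{equation}\label{max}
r^2(f\psi')'=2\psi .
\end{equation}
For $a=0$ the solution is $\psi=r^2$, so in this subsection we take $a>0$.

The horizon is a regular singular point. Its exponents are $(0,0)$ for $\epsilon>0$. For $\epsilon=0$, where $f\simeq x^2/2$, they are $s$ and $-1-s$, with
\begin{equation}
s(s+1)=4,\qquad s=\frac{\sqrt{17}-1}{2}=1.5615\ldots
\end{equation}
In both cases the solution bounded at the horizon is unique up to a factor. We choose its sign so that $\psi,\psi'>0$ just outside the horizon. By Eq.~(\ref{max}), both then stay positive.

Define
\begin{equation}
\chi=\frac{\psi'}{2r},\qquad \nu=\frac{D\chi}{\chi},\qquad n=\frac{r\psi''}{\psi'}=1+\nu .
\end{equation}
Both Wald's potential and the truncation $\psi=r^2-2Ma$ of Ref.~\cite{source} have $\nu=0$. Equation~(\ref{max}) reads $\psi=r^2(rf\chi)'$. Differentiating once more and using $[r^2(rf)']'=2r-r\mu u^2$, we obtain
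\begin{equation}
D(r^3f^2D\chi)=2kup\,r^3f^2\chi .
\end{equation}
The right side is positive and $f^2D\chi$ vanishes at the horizon, so $\nu>0$. Equivalently, $\mathcal R[\nu]=0$, where
\begin{equation}\label{ric}
\mathcal R[\varphi]=D\varphi+\varphi^2+(3+4k)\varphi-2kup .
\end{equation}

Let $\varphi\ge0$ be a trial function that is $O(1/x)$ at the horizon. Then $Y=r^3f^2(\varphi-\nu)$ vanishes there and obeys $DY+(\varphi+\nu)Y=r^3f^2\mathcal R[\varphi]$. By the sign rule, $\varphi-\nu$ has the sign of $\mathcal R[\varphi]$ whenever that sign is fixed.

Put $d=s-1$, so that $d^2+3d=2$ and $1/2<d<2/3$. Using $up=p-u$, we find
\begin{equation}
\mathcal R[d\,up]=up\,\big[(4d-2)(k-p)+d\,(1-d\,u)\big]>0 .
\end{equation}
Therefore
\begin{equation}\label{nub}
0<\nu<d\,up .
\end{equation}
It follows that $\chi$ has a finite positive limit at infinity. We set this limit to $1$, so that $B$ is the asymptotic field. Integration of Eq.~(\ref{nub}) gives
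\begin{equation}\label{chib}
\big[(1-u)e^u\big]^{d}\le\chi\le1 .
\end{equation}

At extremality there is a matching upper bound. There $\mu=ue^{1-u}$, and the inequality $e^{u-1}-u\ge u(1-u)^2/2$ gives $k/p\le1/u$. Consider
\begin{equation}
\mathcal R[d\,u^2p]=up^2\big[(4d\,u-2)\,k/p-d\,u+d^2u^3\big].
\end{equation}
The bracket is negative if $4d\,u\le2$. Otherwise it is at most $4d-2/u-d\,u+d^2u^3$, which increases with $u$ and vanishes at $u=1$. Hence $\nu>d\,u^2p$ and $\chi\le[(1-u)e^{u+u^2/2}]^d$. The extremal field therefore satisfies
\begin{equation}\label{K}
\chi=Kx^{s-1}[1+O(x)],\qquad e^{s-1}\le K\le e^{3(s-1)/2}.
\end{equation}

We also need the slope of $\nu$ for general $a$. The function $W=D\nu/k=2up-4\nu-(\nu^2+3\nu)/k$ is $O(1/x)$ at the horizon and obeys
\begin{equation}
DW+(3+4k+2\nu)W=2D(up)+(\nu^2+3\nu)\frac{Dk}{k^2}<0 .
\end{equation}
The sign rule applied to $r^3f^2W$ gives
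\begin{equation}\label{Dnu}
D\nu<0 .
\end{equation}
Finally, Eq.~(\ref{nub}) gives $2kup\ge3k\nu$, so Eq.~(\ref{ric}) implies $-D\nu\le\nu(3+k+\nu)$. Where $k<1$, Eq.~(\ref{kp}) gives $u<1/2$, and therefore
\begin{equation}\label{out}
\nu\le\frac k3,\qquad -D\nu\le\frac{13}{9}k\qquad(k<1).
\end{equation}

\subsection{Charged particle motion}

Let $\omega=qB/2m$ and $b=2M\omega$. Reversing $\phi$ if necessary, we take $b>0$. A particle with specific energy $\mathcal E$ and specific canonical angular momentum $\mathcal L$ obeys
\begin{equation}
\Big(\frac{dr}{d\tau}\Big)^2=\mathcal E^2-V,\qquad V=f\gamma^2,\qquad\gamma^2=1+\beta^2,\qquad\beta=\frac{\mathcal L-\omega\psi}{r}.
\end{equation}
On a circular orbit $z=\beta^2/\gamma^2$ is the squared local velocity. We write $y=z/k$.

At fixed $\mathcal L$ we have $D\beta=-\omega\psi'-\beta$ and $\frac12D\ln V=k+\beta D\beta/\gamma^2$. Circular orbits therefore satisfy $\omega\psi'\beta=\gamma^2(k-z)$, or
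\begin{equation}\label{circ}
\omega\psi'=\frac{|k-z|}{\sqrt{z(1-z)}} .
\end{equation}
The Lorentz force is \emph{repulsive} for $\beta>0$, where $y<1$. It is \emph{attractive} for $\beta<0$, where $y>1$.

A second derivative at fixed $\mathcal L$, with $D^2\beta=-n\omega\psi'-D\beta$, gives
\begin{equation}\label{Sgen}
\tfrac12D^2\ln V=Dk+k-2k^2+\frac{k^2}{z}-n(k-z)\equiv k\Sigma .
\end{equation}
This holds for any $f$ and $\psi$. In terms of Eq.~(\ref{S0}),
\begin{equation}\label{Sigma}
\Sigma=\Sigma_0+(1-y)\Big(\frac1y-n\Big).
\end{equation}
The orbit is radially stable when $\Sigma>0$. Vertical stability always holds, as shown in Sec.~\ref{osc}.

\subsection{Stable circular orbits}\label{stab}

We now follow a family of circular orbits at fixed $b$. Differentiating Eqs.~(\ref{circ}) and (\ref{Sigma}) along it gives
\begin{align}
Dy&=-\,y(1-y)\,\frac{2n(1-z)-Dk/k}{1+y-2z},\label{Dy}\\
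D\Sigma&=D\Sigma_0-(1-y)D\nu+(n-y^{-2})Dy .\label{DSig}
\end{align}
We show that $D\Sigma>0$ at every zero of $\Sigma$, so that each family has at most one zero.

\emph{Repulsive orbits.} For $y<1$, Eq.~(\ref{DS0}) and $n\ge1$ give $\Sigma<1/y-2k$. All orbits with $z\ge1/2$ are thus unstable, and we may restrict attention to $z\le1/2$. There the right side of Eq.~(\ref{circ}) decreases with $z$, so there is exactly one orbit at each radius where $\omega\psi'\ge2k-1$. Because $\psi'$ increases and $k$ decreases, these radii form a half-line. At its inner end $z=1/2$ and $\Sigma<0$. At infinity $y\to0$ and $\Sigma>0$. Along the family $Dy<0$.

If $ny^2\le1$, the first term of Eq.~(\ref{DSig}) is positive and the other two are nonnegative. If $ny^2>1$ at a zero of $\Sigma$, then $\Sigma_0>0$, so $k<1/2$ and $\nu\le k/3<1/6$. In this case $1+y-2z\ge1$, and Eqs.~(\ref{Dk}) and (\ref{Dy}) give $|Dy|\le5(1-y)$. Also $1-y<1-n^{-1/2}\le\nu/2$ and $n-y^{-2}<\nu$. Hence $D\Sigma>2k-\frac52\nu^2>0$.

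\emph{Attractive orbits.} These require $k<z<1$. On this interval the right side of Eq.~(\ref{circ}) increases from $0$ to $\infty$, so there is exactly one orbit at each radius with $k<1$. Since $1+y-2z=(1-z)+y(1-k)>0$, we have $Dy>0$. As $k\to1$, $y\to1$ and $\Sigma\to\Sigma_0\le-1$. For $r\ge r_0$, Eq.~(\ref{Sigma}) gives $\Sigma>0$.

At a zero of $\Sigma$,
\begin{equation}
\frac{(y-1)^2}{y}\le-\Sigma_0\le4k-1<\frac4y-1 ,
\end{equation}
which implies $y<7/3$. The last term of Eq.~(\ref{DSig}) is positive, so Eqs.~(\ref{DS0}) and (\ref{out}) give $D\Sigma>2k-\frac43\cdot\frac{13}{9}k>0$.

\emph{Dependence on $b$.} Each family thus has exactly one marginal orbit, at $r_+$ (repulsive) or $r_-$ (attractive). At fixed $r$ we have $\partial_b\Sigma=(n-y^{-2})\,\partial_by$. For attractive orbits both factors are positive, so $dr_-/db<0$.

For repulsive orbits $\partial_by<0$, so $dr_+/db$ has the sign of $ny^2-1$. Where this quantity vanishes, $dr_+/db=0$, and its total $b$ derivative is $2ny\,\partial_by<0$. It can therefore change sign only once, from positive to negative. As $b\to0$, $\Sigma\to\Sigma_0>0$ at every fixed $r>r_0$. At $r=r_0$, $y$ falls from $1$ to $0$ as $b$ grows, and $\Sigma$ is negative exactly while $y>1/n$. Inserting $y=1/n$ in Eq.~(\ref{circ}) gives the threshold
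\begin{equation}\label{bstar}
b_*=\left.\frac{M\nu}{r\chi}\sqrt{\frac{k}{1+\nu-k}}\;\right|_{r=r_0}.
\end{equation}
We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For all $0\le a\le2M/e$ and $b>0$, the stable circular orbits of each orientation fill a single half-line $r>r_\pm(b)$. The radius $r_-$ is smaller than $r_0$ and decreases strictly with $b$. For $a>0$ one has $b_*>0$, and $r_+$ rises from $r_0$ to a single maximum and then decreases strictly. It satisfies $r_+>r_0$ for $b<b_*$ and $r_+<r_0$ for $b>b_*$.}
\medskip

The statement of Ref.~\cite{source} that charged ISCOs are smaller than the neutral one therefore holds for both orientations exactly when $b>b_*$. The exception is invisible when $\nu$ is set to zero. An outward shift at weak coupling was also found numerically for a current loop in the BBMB geometry~\cite{BBMB}.

The exceptional window is narrow. At $r_0$ we have $k\le1/2$, so $u\le1/3$ and $\mu\le3/5$. These give $M/r<0.42$, $\nu<0.094$ and $\chi>0.93$, whence $b_*<0.05$.

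\section{Particle collision}\label{col}

\subsection{Dimensionless form of the near-horizon equations}

We now take $0<x\le1$. In this subsection and the next, all $O$ estimates are uniform in $\epsilon\in[0,1]$. Since $f_{,x}=\mu(\epsilon+x)/(1+x)^2$ and $(1+x)^{-1}\le\mu\le1$,
\begin{equation}\label{f0}
f=f_0\,e^{O(x)},\qquad k=\frac{\epsilon+x}{2f_0}\,e^{O(x)},\qquad f_0=\epsilon x+\frac{x^2}{2}.
\end{equation}
In particular $kx$ is bounded above and below by positive constants.

The model equation $(f_0\psi_{0,x})_{,x}=2\psi_0$ is Legendre's equation in $\xi=1+x/\epsilon$. Its regular solution is
\begin{equation}
\psi_0=\epsilon^sP_s(\xi)\quad(\epsilon>0),\qquad\psi_0=\lambda x^s\quad(\epsilon=0),
\end{equation}
where $\lambda=\lim_{\xi\to\infty}\xi^{-s}P_s(\xi)>0$. At fixed $x$ it is continuous in $\epsilon$.

To control the error, let $Z=f\psi_{,x}/\psi$ and $Z_0=f_0\psi_{0,x}/\psi_0$. Both are positive, vanish at $x=0$, and obey
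\begin{equation}
Z_{,x}=\frac{2}{(1+x)^2}-\frac{Z^2}{f},\qquad Z_{0,x}=2-\frac{Z_0^2}{f_0}.
\end{equation}
We have $sx/2\le Z_0\le2x$. The upper bound is immediate. The lower bound holds because $f_0\ge x^2/2$ gives $Z_{0,x}>2-s^2/2=s/2$ wherever $Z_0<sx/2$. In particular $Z_0^2/f_0\le8$, and
\begin{equation}
(Z-Z_0)_{,x}+\frac{Z+Z_0}{f}(Z-Z_0)=\frac{2}{(1+x)^2}-2+\frac{Z_0^2}{f_0}\Big(1-\frac{f_0}{f}\Big)=O(x).
\end{equation}
The sign rule gives $Z-Z_0=O(x^2)$. Hence $Z=Z_0[1+O(x)]$ and $Z/f-Z_0/f_0=O(1)$. Integration yields
\begin{equation}\label{unif}
\psi=2Mr_h\,\mathcal A(\epsilon)\,\psi_0\,e^{O(x)},\qquad \omega\psi'=b\,\mathcal A(\epsilon)\,\psi_{0,x}\,[1+O(x)],
\end{equation}
which defines the amplitude $\mathcal A(\epsilon)>0$. Comparison with $\psi=r^2$ and with Eq.~(\ref{K}) gives
\begin{equation}\label{Aends}
\mathcal A(1)=1,\qquad s\lambda\,\mathcal A(0)=\frac{2K}{e}.
\end{equation}

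The amplitude is continuous on $[0,1]$. To see this, take a convergent sequence of values of $\epsilon$. By Eq.~(\ref{unif}) and the bound $Z\le 2x$, the solutions $\tilde\psi=\psi/(2Mr_h\mathcal A)$ have bounded data at $x=1$. Any subsequential limit solves the limiting equation and has the form $\psi_0e^{O(x)}$, which fixes it uniquely. So $\tilde\psi_{,x}/[2(1+x)]=r_h\chi/(2M\mathcal A)$ is continuous in $\epsilon$ at each $x>0$. By Eq.~(\ref{chib}), $\chi\to1$ uniformly in $\epsilon$ as $x\to\infty$, and the claim follows.

The flux through a hemisphere of the horizon is $\pi B\psi(r_h)=2\pi BMr_h\mathcal A\,\epsilon^s$. It therefore vanishes as $\kappa^{s}$ in the extremal limit.

\subsection{The ISCO in a strong field}

Equation~(\ref{max}) gives $n=-2k+2/[(1+x)Z]$, and we have $p=(\epsilon+x)^{-1}+O(1)$. For small $x$ and any $0<z<1$, Eq.~(\ref{Sigma}) then becomes
\begin{equation}\label{Snear}
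\frac{\Sigma}{k}=\frac1z-2-\sigma+O(x),\qquad\sigma(\xi)=\frac{4P_s(\xi)}{\xi P_s'(\xi)}-\zeta,\qquad\zeta=1-\frac1{\xi^2}.
\end{equation}
The end values are $\sigma(1)=2$ and $\sigma(\infty)=s$. For $\epsilon=0$ one sets $\sigma=s$.

Let $N=\sqrt{\xi^2-1}$, and let a dot denote $N\,d/dN$. Legendre's equation gives
\begin{equation}\label{sig}
\dot\sigma=\sigma(2-\sigma)+\zeta(4-3\sigma),\qquad \dot j=\sigma j,\qquad j\equiv\frac{N^2P_s'}{\xi}.
\end{equation}
At $\sigma=s$ one would have $\dot\sigma=(1-\zeta)(3s-4)>0$, so $\sigma$ cannot come down to $s$ at finite $\xi$. Differentiating again,
\begin{equation}
\ddot\sigma+(2\sigma-2+3\zeta)\dot\sigma=(4-3\sigma)\dot\zeta<0 .
\end{equation}
Since $\dot\sigma\to0$ as $\xi\to1$, the sign rule gives $\dot\sigma<0$. Thus $\sigma$ decreases from $2$ to $s$.

We define two functions that are independent of $a$ and $b$:
\begin{equation}\label{HPhi}
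H(\xi)=\frac{\sigma+2}{j\sqrt{\sigma+1}},\qquad\Phi(\xi)=\sqrt{\frac{2(\sigma+2)}{\sigma+1}}\;\frac{1}{N\,H^{1/s}} .
\end{equation}
In terms of the positive bounded quantity $\delta=-\dot\sigma/[2(\sigma+1)(\sigma+2)]$,
\begin{equation}\label{mono}
\frac{\dot H}{H}=-\sigma(1+\delta)<-s,\qquad\frac{\dot\Phi}{\Phi}=\frac{\sigma}{s}(1+\delta)-1+\delta>0 .
\end{equation}
As $\xi\to1$ we have $j\simeq2N^2$, and as $\xi\to\infty$ we have $j\simeq s\lambda N^s$. Hence $H$ decreases from $\infty$ to $0$, while $\Phi$ increases from $0$ to
\begin{equation}\label{Phiinf}
\Phi(\infty)=\sqrt{\frac{2(s+2)}{s+1}}\left(\frac{s\lambda\sqrt{s+1}}{s+2}\right)^{1/s}.
\end{equation}

We can now locate the ISCO. By Eq.~(\ref{Snear}), an orbit with $z\le1/5$ and small $x$ is stable. By Eq.~(\ref{circ}), such an orbit exists once $\omega\psi'\ge5k/2$. Here $k=O(1/x)$, while Eq.~(\ref{chib}) gives $\omega\psi'\ge\text{const}\times b\,x^{s-1}$. Result 1 then implies
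\begin{equation}\label{xplus}
x_+\equiv\frac{r_+}{r_h}-1=O(b^{-1/s})
\end{equation}
uniformly in $a$.

Let $\epsilon>0$ and $\xi_+=1+x_+/\epsilon$. At the ISCO, Eq.~(\ref{Snear}) gives $1/z=\sigma+2+O(x_+)$. We insert this, with Eqs.~(\ref{f0}) and (\ref{unif}), in Eq.~(\ref{circ}) and in $\Gamma\equiv dt/d\tau=\gamma/\sqrt f$. The result is
\begin{equation}
b\mathcal A\epsilon^s=H(\xi_+)[1+O(x_+)],\qquad\Gamma_+=\frac{1}{\epsilon N}\sqrt{\frac{2(\sigma+2)}{\sigma+1}}\,\bigg|_{\xi_+}[1+O(x_+)].
\end{equation}
Let $\xi_*$ be the unique solution of
\begin{equation}\label{xistar}
H(\xi_*)=b\,\mathcal A(\epsilon)\,\epsilon^s .
\end{equation}
By Eq.~(\ref{mono}), the values of $\ln N$ at $\xi_+$ and $\xi_*$ differ by $O(x_+)$. Since $\dot\sigma$ is bounded, we may replace $\xi_+$ by $\xi_*$ in $\Gamma_+$. Eliminating $\epsilon$ with Eq.~(\ref{xistar}), we obtain
\begin{equation}\label{Gam}
\Gamma_+=(b\mathcal A)^{1/s}\,\Phi(\xi_*)\,[1+O(b^{-1/s})].
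\end{equation}
For $\epsilon=0$ the same substitution gives $b\mathcal A\,s\lambda\,x_+^s=(s+2)(s+1)^{-1/2}[1+O(x_+)]$. With $f_0=x_+^2/2$, this is Eq.~(\ref{Gam}) at $\xi_*=\infty$.

\subsection{Collision with a neutral particle falling from infinity}

Let a neutral particle of mass $m_0$, energy $\mathfrak E$ and azimuthal angular momentum $\mathfrak L_z$ hit a charged particle on a circular orbit. The center-of-mass energy is~\cite{Frolov}
\begin{equation}\label{cm}
\mathcal M^2=m^2+m_0^2+2m\Big(\mathfrak E\,\Gamma-\frac{\beta\,\mathfrak L_z}{r}\Big).
\end{equation}
Along the neutral trajectory $|\mathfrak L_z|\le\mathfrak Er/\sqrt f$, and $f\ge1/2$ for $r\ge4M$. A particle that reaches smaller radii has crossed $r=4M$. Hence $|\mathfrak L_z|/r\le4\sqrt2M\mathfrak E/r_h$ in every case. Stable repulsive orbits have $z<1/2$, so $\beta<1$ and the term containing $\mathfrak L_z$ is bounded. Since $\mathcal A$ and $\Phi$ are bounded too, Eq.~(\ref{Gam}) gives the main result.

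\medskip\noindent\textbf{Result 2.} \emph{Fix $m$, $m_0$ and $\mathfrak E$. As $b\to\infty$, a collision at the repulsive ISCO has}
\begin{equation}\label{main}
\mathcal M^2=2m\mathfrak E\,\big[b\,\mathcal A(\epsilon)\big]^{1/s}\,\Phi(\xi_*)+O(1),
\end{equation}
\emph{where $\Phi$ and $\xi_*$ are given by Eqs.~(\ref{HPhi}) and (\ref{xistar}). The remainder is bounded uniformly in $0\le a\le2M/e$ and in $\mathfrak L_z$.}
\medskip

The regime is selected by the combination $b\epsilon^s$. For $b\epsilon^s\to\infty$ we have $\xi_*\to1$ and $H\simeq2/(\sqrt3N^2)$, so
\begin{equation}\label{nonext}
\mathcal M\simeq2\cdot3^{-1/8}\sqrt{m\mathfrak E}\;\big[\mathcal A(\epsilon)\,\epsilon^{s-2}\,b\big]^{1/4}.
\end{equation}
At $a=0$ this is exactly Eq.~(\ref{frolov}). Because $s<2$, the coefficient of $b^{1/4}$ diverges as $\epsilon\to0$, even though the flux is being expelled.

For $b\epsilon^s\to0$, and in particular at extremality, Eqs.~(\ref{Aends}) and (\ref{Phiinf}) give
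\begin{equation}\label{ext}
\mathcal M\simeq C\sqrt{m\mathfrak E}\;b^{1/(2s)},\qquad\frac1{2s}=\frac{1+\sqrt{17}}{16},\qquad C^2=\sqrt{\frac{8(s+2)}{s+1}}\left[\frac{2K\sqrt{s+1}}{e\,(s+2)}\right]^{1/s}.
\end{equation}
The bounds (\ref{K}) imply $1.53<C<1.68$. Between the two regimes the orbital velocity at the ISCO changes from $1/2$ to $(s+2)^{-1/2}\approx0.53$. In all cases $\mathcal E=\gamma\sqrt f\to0$, so the large collision energy does not come from the initial energy of the charged particle.

We next show that Eq.~(\ref{ext}) is optimal. Along the stable repulsive family, $\Gamma^{-2}=f(1-ky)$ increases with $r$, because $f$ increases while $k$ and $y$ decrease. So $\Gamma$ is largest at the ISCO. On attractive orbits $k<1$ and $u<1/2$, so Eq.~(\ref{kdef}) gives $f>1/5$. Then $|\beta|<\Gamma=\mathcal E/f<5\mathcal E$, and $\mathcal M$ stays bounded if $\mathcal E\le1$.

It remains to maximize Eq.~(\ref{main}) over $\epsilon$. Fix $\epsilon_1>0$. For $\epsilon\ge\epsilon_1$, $\Phi(\xi_*)\to0$ uniformly as $b\to\infty$. For $\epsilon\le\epsilon_1$, $\Phi(\xi_*)\le\Phi(\infty)$. Letting $\epsilon_1\to0$ and using the continuity of $\mathcal A$, we obtain the following.

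\medskip\noindent\textbf{Result 3.} \emph{The supremum of $\mathcal M$ over all $0\le a\le2M/e$, all stable circular orbits with $\mathcal E\le1$ and all $\mathfrak L_z$ is $[C+o(1)]\sqrt{m\mathfrak E}\,b^{(1+\sqrt{17})/16}$ as $b\to\infty$. To this accuracy it is attained at the ISCO of the extremal black hole.}
\medskip

As an illustration, Ref.~\cite{Frolov} quotes $b=8.6\times10^{10}$ for electrons near a stellar-mass black hole, which gives $\mathcal M/\sqrt{m\mathfrak E}\approx9.4\times10^2$. Equation~(\ref{ext}) gives about $5\times10^3$. The full gain requires $\epsilon\lesssim b^{-1/s}\approx10^{-7}$.

\subsection{Other extremal black holes}

Consider any metric of the form (\ref{metric}) with $f$ analytic, positive outside the horizon, and $f=wx^2[1+O(x)]$, $w>0$. The Einstein equations give $8\pi r^2\rho=1-f-rf'$ and $8\pi p_t=f''/2+f'/r$. Thus $w=p_t/\rho$ is the ratio of tangential pressure to energy density at the horizon.

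The bounded solution of Eq.~(\ref{max}), with any fixed positive normalization, is a Frobenius series $\psi\propto x^{s_w}[1+O(x)]$, where $s_w>0$ and $s_w(s_w+1)=2/w$. Therefore
\begin{equation}
k=\frac1x+O(1),\qquad Dk=-\frac1{x^2}+O\Big(\frac1x\Big),\qquad n=\frac{s_w-1}{x}+O(1),
\end{equation}
and Eq.~(\ref{Sgen}) becomes $\Sigma/k=1/z-2-s_w+O(x)$.

Near the horizon, stability thus means $z<(s_w+2)^{-1}+O(x)<1/2$. In this range the right side of Eq.~(\ref{circ}) decreases with $z$. A stable orbit therefore exists at small $x$ exactly when $b$ exceeds a threshold of the form $\text{const}\times x^{-s_w}[1+O(x)]$. It follows that $x_+\propto b^{-1/s_w}$ and $\Gamma_+\propto b^{1/s_w}$ at large $b$, and Eq.~(\ref{cm}) gives the following.

\medskip\noindent\textbf{Result 4.} \emph{At the ISCO of such an extremal black hole, as $b\to\infty$,}
\begin{equation}\label{gen}
\mathcal M\propto b^{1/(2s_w)},\qquad\frac{1}{2s_w}=\frac{w+\sqrt{w^2+8w}}{8}.
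\end{equation}
\emph{The exponent exceeds $1/4$ if and only if $p_t>\rho/3$ at the horizon. The dominant energy condition, which requires $w\le1$, bounds it by $1/2$.}
\medskip

Table~\ref{tab} lists three examples, computed from $w=-\frac12D^2\ln(1-f)$ at the horizon. The extremal analysis of Ref.~\cite{Zas} assumes a potential with a finite nonzero slope at the horizon. For a current-free field this holds only if $w=1$. In that case we recover its results $x_+\propto1/b$ and $\beta=1/\sqrt2$.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcccc}
Extremal black hole & $1-f$ & $r_h$ & $w$ & Exponent of $b$\\ \hline
Schwarzschild-like & $2Me^{-a/r}/r$ & $a$ & $1/2$ & $(1+\sqrt{17})/16$\\
Bardeen~\cite{Bardeen} & $2Mr^2/(r^2+g^2)^{3/2}$ & $2^{1/2}g$ & $2/3$ & $(1+\sqrt{13})/12$\\
Hayward~\cite{Hayward} & $2Mr^2/(r^3+g^3)$ & $2^{1/3}g$ & $1$ & $1/2$
\end{tabular}
\end{ruledtabular}
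\caption{Growth of the collision energy with the magnetic parameter.}\label{tab}
\end{table}

\section{Oscillatory motion of charged test particles}\label{osc}

We return to the Schwarzschild-like metric. Off the equatorial plane the motion obeys
\begin{equation}
\Big(\frac{dr}{d\tau}\Big)^2+fr^2\Big(\frac{d\theta}{d\tau}\Big)^2+f\left[1+\frac{(\mathcal L-\omega\psi\sin^2\theta)^2}{r^2\sin^2\theta}\right]=\mathcal E^2 .
\end{equation}
Expanding about a circular orbit gives the squared proper-time frequencies $V''/2$ (radial) and $(\mathcal L^2-\omega^2\psi^2)/r^4$ (vertical). We divide by $\Gamma^2$ and use $\omega\psi'\beta=\gamma^2(k-z)$ and Eq.~(\ref{Sgen}). With the Keplerian frequency $\Omega_K^2=fk/r^2$, the result is
\begin{equation}\label{freq}
\Omega_\phi^2=y\,\Omega_K^2,\qquad\Omega_r^2=f\,\Sigma\,\Omega_K^2,\qquad\Omega_\theta^2=\eta\,\Omega_K^2+(1-\eta)\,\Omega_\phi^2 .
\end{equation}
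Here $\eta=2\psi/(r\psi')$, and the relation $\psi=r^2(rf\chi)'$ gives
\begin{equation}
\eta=1-f\,(2kp-\nu).
\end{equation}
Positivity of $\psi$ and $\psi'$ gives $\eta>0$, while Eqs.~(\ref{kp}) and (\ref{nub}) give $\eta\le1$. So $\Omega_\theta^2$ is a weighted mean of two positive numbers, and \emph{every circular orbit is vertically stable}.

For $a=0$ we recover the known relation $\Omega_\theta=\Omega_K$~\cite{KST}. The equality $\Omega_\theta=|\Omega_\phi|$ reported in Ref.~\cite{source} holds only for $b=0$. In the relativistic precession model of quasi-periodic oscillations~\cite{SVi}, the twin peaks lie at $|\Omega_\phi|/2\pi$ and $(|\Omega_\phi|-\Omega_r)/2\pi$. By Eq.~(\ref{freq}), their ratio is $3:2$ where $9f\Sigma=y$.

\section{Conclusion}\label{con}

We have determined the stable circular orbits of charged particles around the Schwarzschild-like regular black hole for all values of the metric and magnetic parameters. Each sense of rotation has one ISCO. The repulsive ISCO lies outside the neutral one for $b<b_*$ and inside it for $b>b_*$.

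We have also obtained the strong-field collision energy uniformly up to extremality. Near an extremal horizon two effects compete: the redshift at a given coordinate distance increases, and the magnetic field is expelled. For this black hole the first effect wins, and the largest collision energy grows as $b^{(1+\sqrt{17})/16}$ instead of $b^{1/4}$. For other extremal black holes of the same metric form, the outcome is decided by whether $p_t$ exceeds $\rho/3$ at the horizon.

The exponents and the crossover functions are explicit. The amplitude $\mathcal A(\epsilon)$ is fixed by the linear equation~(\ref{max}) but has not been found in closed form; our bounds determine $C$ to within $5\%$. The results concern test particles in a test field on a static background. Rotation and the backreaction of the field are known to limit the growth of the collision energy~\cite{IHK,Zas}. A direct coupling between the external field and the source of the metric, as in nonlinear electrodynamics, would modify Eq.~(\ref{max}) and could change the exponent. These effects and radiation reaction are left for future work.

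\end{document}
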